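\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage[bookmarksnumbered,colorlinks,plainpages]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cp}{\mathbb C^+}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\MP}{\mathrm{MP}}
\renewcommand{\d}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Comparison of finite free and free convolutions]
{Higher-order convex comparison of finite free and free convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that every moment of the finite free additive or
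multiplicative convolution of two polynomials with nonnegative roots
is at most the corresponding moment of the free convolution of their
root distributions. For arbitrary real roots, this gives the additive
comparison proposed by Hein\"avaara for all test functions that are
$k$-convex for every $k\ge4$. For mixed characteristic polynomials, we
prove a comparison with the free model that requires convexity of
orders two, three and four only. It lowers the
Marcus--Spielman--Srivastava bound $(1+\sqrt\varepsilon)^2$ in
dimension $d$ by a term of the optimal order $d^{-2/3}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\mu_p$ denote the uniform probability measure on the roots of a
real-rooted polynomial $p$, and let $m_k(\mu)$ be the $k$th moment of
$\mu$. If $p$ and $q$ are monic with roots $a_1,\ldots,a_d$ and
$b_1,\ldots,b_d$, their finite free convolutions are
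\begin{align*}
 (p\boxplus_dq)(z)
 &=\frac1{d!}\sum_{\pi\in S_d}\prod_{j=1}^d(z-a_{\pi(j)}-b_j),\\
 (p\boxtimes_dq)(z)
 &=\frac1{d!}\sum_{\pi\in S_d}\prod_{j=1}^d(z-a_{\pi(j)}b_j).
\end{align*}
They are the expected characteristic polynomials of the sum and the
product of randomly rotated matrices with these eigenvalues. The first
is real-rooted, and the second has nonnegative roots if $p$ and $q$
do; see Marcus, Spielman and Srivastava \cite{MSS22}.

A smooth function $f$ is $k$-convex if $f^{(k)}\ge0$. The orders
defined by these functions \cite{DLS98} are preserved by the free
convolutions $\boxplus$ and $\boxtimes$, as Soong showed in
\cite{Soo26a,Soo26b}. This work started from Hein\"avaara's theorem
\cite{Hei26} that free convolution lies below classical convolution in
the $4$-convex order. Hein\"avaara's stated motivation
\cite[Section~5]{Hei26} was the analogous comparison between finite
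free and free convolution,
\begin{equation}\label{eq:question}
 \int_\R f\d\mu_{p\boxplus_dq}\le\int_\R f\d(\mu_p\boxplus\mu_q).
\end{equation}
The transform inequalities of \cite{MSS22} compare the edges of the two
measures in \eqref{eq:question} and their Cauchy transforms beyond the
edge. More recently, Kunisky, Spielman and Yu \cite{KSY26} derived
monotonicity inequalities for $\boxplus_d$ and $\boxtimes_d$ from an
inequality for permanents of rank two. There are exact formulas for
the moments \cite{AGP23}, but their terms have both signs. We show
that the comparison of \cite{MSS22} holds moment by moment.

\begin{theorem}\label{thm:main}
Let $p$ and $q$ be monic polynomials of degree $d$ with nonnegative
roots. Then, for every integer $k\ge1$,
\[
 m_k(\mu_{p\boxplus_dq})\le m_k(\mu_p\boxplus\mu_q),\qquad
 m_k(\mu_{p\boxtimes_dq})\le m_k(\mu_p\boxtimes\mu_q).
\]
\end{theorem}

Letting $k\to\infty$ recovers the comparison of the right edges, and
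summing against $z^{-k-1}$ recovers that of the Cauchy transforms.

\begin{corollary}\label{cor:main}
Let $p$ and $q$ be monic and real-rooted of degree $d$, and let $I$ be
the sum of the convex hulls of their roots. Then \eqref{eq:question}
holds for every $f\in C^\infty(I)$ with $f^{(k)}\ge0$ for all $k\ge4$,
and for every $f\in C^\infty(I)$ with $(-1)^kf^{(k)}\ge0$ for all
$k\ge4$. In particular, it holds for $f(x)=e^{sx}$, $s\in\R$.
\end{corollary}

We do not prove \eqref{eq:question} for every $4$-convex function.
That question is left open here, even for $f(x)=x^{2k}$ when the roots
have both signs.

For the polynomials in the solution of the Kadison--Singer problem
\cite{MSS15}, finitely many orders of convexity do suffice. Let $A_0$
be a Hermitian $d\times d$ matrix, and let $A_1,\ldots,A_N$ be
positive semidefinite. Their mixed characteristic polynomial is
\[
 \chi(z)=\prod_{i=1}^N(1+\partial_{y_i})
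 \det\Bigl(z-A_0-\sum_{i=1}^Ny_iA_i\Bigr)\Big|_{y=0}.
\]
It equals $\mathbb E\det(z-A_0-\sum_iv_iv_i^*)$ for independent random
vectors with $\mathbb Ev_iv_i^*=A_i$; see \cite[Section~4]{MSS15}. Its
free counterpart is the probability measure $\lambda$ with Cauchy
transform $d^{-1}\Tr\mathbf G$, where
\begin{equation}\label{eq:free-model}
 \mathbf G(z)=\Bigl(z-A_0-\sum_{i=1}^N
 \frac{A_i}{1-\Tr(A_i\mathbf G(z))}\Bigr)^{-1},\qquad
 \mathbf G(\infty)=0.
\end{equation}
This is the matrix Marchenko--Pastur equation; see, for example,
\cite{WCDS12}. We write $\MP_\varepsilon$ for the scalar
Marchenko--Pastur law with mean $1$ and variance $\varepsilon$.

\begin{theorem}\label{thm:mixed}
If $f\in C^4(\R)$ is $k$-convex for $k=2,3,4$, then
\[
 \int_\R f\d\mu_\chi\le\int_\R f\d\lambda.
\]
If moreover $A_0=0$, $\sum_{i\ge1}A_i=I$ and $\Tr A_i\le\varepsilon$
for all $i$, then $\int f\d\lambda\le\int f\d\MP_\varepsilon$.
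\end{theorem}

By mollification, Theorem~\ref{thm:mixed} applies to $f(x)=(x-t)_+^3$,
so it compares the fourth-order potentials at every $t\in\R$. Taking
$t=(1+\sqrt\varepsilon)^2$ gives \cite[Theorem~5.1]{MSS15}. A point
inside the spectrum gives more.

\begin{corollary}\label{cor:KS}
If $A_0=0$, $\sum_{i\ge1}A_i=I$ and $\Tr A_i\le\varepsilon$ for all
$i$, then the largest root of $\chi$ is at most
\[
 (1+\sqrt\varepsilon)^2-\sqrt\varepsilon\,d^{-2/3}.
\]
\end{corollary}

By the interlacing argument of \cite{MSS15}, this number bounds
$\|\sum_iv_iv_i^*\|$ with positive probability when the $v_i$ have
finite support. For the roots of $\chi$, the exponent $2/3$ is
optimal. Indeed, if $N=d$ and $A_i=I/d$, then $\varepsilon=1$ and
$\chi$ is a rescaled Laguerre polynomial, whose largest root lies at
distance of order $d^{-2/3}$ from $4$ \cite[Section~6.32]{Sze75}.
Earlier refinements of the bound, in terms of the ranks of the $A_i$,
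appear in \cite{Bra18,XXZ23}.

Both theorems are proved by passing from the free object to the finite
one, one root or one matrix at a time. This scheme is modelled on
Gurvits's proof of the van der Waerden inequality \cite{Gur08}. As in
\cite{Soo26a,Soo26b}, we differentiate along segments and show that
the derivative is positive. The main new input for
Theorem~\ref{thm:main} is Proposition~\ref{prop:positive}, which says
that a finite analogue of the subordination function has coefficients
of one sign, jointly in $1/z$ and in the position of the largest root.
Its proof is a recursion in the spirit of Godsil's path trees
\cite{God81}.

Section~\ref{sec:prelim} fixes notation for means, formal series and
the apolar pairing. In Section~\ref{sec:variation} we compute the
effect of one step, and in Section~\ref{sec:positive} we prove the
required positivity. Theorems~\ref{thm:main} and~\ref{thm:mixed} are
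proved in Sections~\ref{sec:proof} and~\ref{sec:mixed}, together with
their corollaries.

\section{Preliminaries}\label{sec:prelim}

In Sections~\ref{sec:prelim}--\ref{sec:positive}, the roots $a_i$ of
$p$ are positive, and those of $q$ satisfy $0<b_1\le\cdots\le b_d$.
The open upper half-plane is denoted by $\Cp$.

\subsection{Means with respect to a point}

For a finitely supported probability measure $\nu$ on $\R$, put
$G_\nu(\omega)=\int(\omega-y)^{-1}\d\nu(y)$. The zeros $s_k$ of
$G_\nu$ are simple and lie between consecutive atoms, and partial
fractions give
\begin{equation}\label{eq:h}
 h_\nu(\omega):=\omega-\frac1{G_\nu(\omega)}
 =m_1(\nu)+\sum_k\frac{w_k}{\omega-s_k},\qquad w_k>0.
\end{equation}

\begin{lemma}\label{lem:mean}
Let $H\subset\C$ be an open or closed half-plane, let
$y_1,\ldots,y_n\in H$, and let $w\notin H$. Every convex combination
of the numbers $1/(w-y_i)$ equals $1/(w-y)$ for some $y\in H$.
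\end{lemma}

\begin{proof}[\sc Proof.]
The image of $H$ under $y\mapsto1/(w-y)$ is an open half-plane, an
open disc, or a closed disc with one boundary point removed. Each of
these sets is convex.
\end{proof}

\subsection{Formal series}

Let $\cR=\R[t][[z^{-1}]]$, let $\cR_+$ be the set of its elements with
nonnegative coefficients, and put
\[
 \cL=\{cz-u:\ c\in(0,\infty),\ u\in\cR_+\}.
\]
The geometric series shows that
\begin{equation}\label{eq:rule}
 \frac1{\omega-u}\in z^{-1}\cR_+
 \qquad\text{for }\omega\in\cL,\ u\in\cR_+.
\end{equation}
Any element of $\cR$ may be substituted for $t$. Substituting an
element of $\cR_+$ preserves both $\cR_+$ and $\cL$. For $c>0$ and
$u\in z^{-1}\cR$, the logarithm of $cz^n(1+u)$ means
$\log c+n\log z+\log(1+u)$.

We call a self-map of $\cR^n$ a \emph{contraction} if, for every
$k\ge0$, it sends tuples congruent modulo $z^{-k}$ to tuples congruent
modulo $z^{-k-1}$. A contraction has a unique fixed point. From any
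starting point, each coefficient of the iterates is eventually equal
to that of the fixed point.

\subsection{The apolar pairing}

For monic polynomials $\Pi$ and $V$ in $x$ with roots
$\zeta_1,\ldots,\zeta_n$ and $y_1,\ldots,y_n$, put
\[
 [\Pi,V]_n=\frac1{n!}\sum_{\pi\in S_n}\prod_{j=1}^n(\zeta_{\pi(j)}-y_j).
\]
This extends to a bilinear form on polynomials of degree at most $n$,
with coefficients in any commutative $\R$-algebra. The functional
$\ell_\Pi=[\Pi,\cdot\,]_n$ is given by
$\ell_\Pi(x^k)=e_k(\zeta_1,\ldots,\zeta_n)/\binom nk$, where $e_k$ is
the elementary symmetric polynomial. In particular, $\ell_{\Pi'/n}$ is
the restriction of $\ell_\Pi$ to degrees at most $n-1$.

Write $D_yV=(x-y)V'-(\deg V)V$, so that
$D_0V=\sum_jy_jV/(x-y_j)$. Sorting the permutations by the partner of
one root gives, for monic polynomials of the appropriate degrees,
\begin{equation}\label{eq:expand}
\begin{aligned}
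 {}[\Pi,(x-y)V]_{n}&=\tfrac1{n}\,[D_0\Pi-y\Pi',V]_{n-1},\\
 [(x-\zeta)\Pi,V]_n&=\tfrac1n\,[\Pi,\zeta V'-D_0V]_{n-1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:grace}
Suppose that a closed half-plane contains $y_1,\ldots,y_k$ and no root
of $\Pi$, where $k\le\deg\Pi$. Then
$\ell_\Pi\bigl((x-y_1)\cdots(x-y_k)\bigr)\ne0$.
\end{lemma}

For $k=\deg\Pi$, this is Grace's theorem \cite[Section~3.4]{RS02}. The
other cases follow by differentiating $\Pi$ and using the Gauss--Lucas
theorem.

To treat both convolutions at once, we call a monic polynomial $\Pi$
\emph{admissible} if its roots are $\zeta_i=z-a_i$ (the additive case)
or $\zeta_i=z/a_i$ (the multiplicative case) for some positive numbers
$a_i$. Deleting a root or passing to the monic derivative preserves
admissibility. If $\Pi$ is admissible and $V\in\R[t][x]$ is monic of
degree $k\le\deg\Pi$, then
\begin{equation}\label{eq:leading}
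 \ell_\Pi(V)\in z^k(c_k+z^{-1}\cR),
\end{equation}
where $c_k>0$ does not depend on $V$. We may therefore divide by
$\ell_\Pi(V)$.

\section{Variation along a segment}\label{sec:variation}

Let $\Pi$ be formed from the roots of $p$, and put $\ell=\ell_\Pi$.
Thus $\ell(q)$ equals $(p\boxplus_dq)(z)$ in the additive case and
$(p\boxtimes_dq)(z)/\prod_ia_i$ in the multiplicative case. We denote
the root distribution of this polynomial by $\lambda_{\rm fin}$, and
the corresponding free convolution of $\mu_p$ and $\mu_q$ by
$\lambda_{\rm free}$.

For $0\le j\le d-1$, we write $n=d-j$ and replace the $n$ largest
roots of $q$ by a single variable $\beta$. Define
\[
 W_j=(x-\beta)^{n-1}\prod_{i\le j}(x-b_i),\quad
 \Lambda_j(\beta)=\log\ell\bigl((x-\beta)W_j\bigr),\quad
 \Omega_j(\beta)=\frac{\ell(xW_j)}{\ell(W_j)}.
\]
By \eqref{eq:leading}, $\Omega_j\in cz+\R[\beta][[z^{-1}]]$ with $c>0$
independent of $j$. The definitions give
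\begin{equation}\label{eq:Lambda}
 \Lambda_j'(\beta)=-\frac n{\Omega_j(\beta)-\beta},\qquad
 \Lambda_{j+1}(\beta)=\Lambda_j(\beta)
 +\log\frac{\Omega_j(\beta)-b_{j+1}}{\Omega_j(\beta)-\beta},
\end{equation}
the second identity for $j\le d-2$.

For a finitely supported probability measure $\nu$, the map
$\beta\mapsto h_\nu(\Omega_j(\beta))$ is a contraction by
\eqref{eq:h}. Let $\beta$ be its fixed point, put
$\omega=\Omega_j(\beta)$, and define
\begin{equation}\label{eq:Phi}
 \Phi_j(\nu)=\Lambda_j(\beta)
 +n\int\log\frac{\omega-y}{\omega-\beta}\d\nu(y).
\end{equation}
The equations $\beta=h_\nu(\omega)$ and $\omega=\Omega_j(\beta)$ say
that the right-hand side is stationary in $\omega$ and in $\beta$.
Finally, let $\nu_j=n^{-1}\sum_{i>j}\delta_{b_i}$.

\begin{lemma}\label{lem:ends}
We have
\[
 \Phi_{d-1}(\nu_{d-1})-\Phi_0(\nu_0)
 =d\sum_{k\ge1}
 \frac{m_k(\lambda_{\rm free})-m_k(\lambda_{\rm fin})}{kz^k}.
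\]
\end{lemma}

\begin{proof}[\sc Proof.]
For $j=d-1$ the fixed point is $\beta=b_d$, so
$\Phi_{d-1}(\nu_{d-1})=\log\ell(q)$. Both this series and
$\Phi_0(\nu_0)$ equal $\log(c_dz^d)+O(z^{-1})$. It therefore suffices
to show that $\partial_z\Phi_0(\nu_0)=d\,G_{\lambda_{\rm free}}$.

Since $\Lambda_0(\beta)=\sum_i\log(\zeta_i-\beta)$, stationarity gives
\[
 g:=\frac1{\omega-\beta}=\frac1d\sum_i\frac1{\zeta_i-\beta}
 =G_{\mu_q}(\omega),\qquad
 \partial_z\Phi_0(\nu_0)=\sum_i\frac{\partial_z\zeta_i}{\zeta_i-\beta}.
\]
We use the additivity of the $R$-transform and the multiplicativity of
the $S$-transform \cite[Lectures~12 and~18]{NS06}. In the additive
case, $\beta=R_{\mu_q}(g)$ and $z-\beta=1/g+R_{\mu_p}(g)$. Hence
$g=G_{\lambda_{\rm free}}(z)$, and $\partial_z\Phi_0(\nu_0)=d\,g$.

In the multiplicative case, write
$\psi_\mu(u)=\sum_{k\ge1}m_k(\mu)u^k$. Then
$w=\beta g$ equals both $\psi_{\mu_p}(\beta/z)$ and
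$\psi_{\mu_q}(1/\omega)$, so
\[
 \psi_{\lambda_{\rm free}}^{-1}(w)
 =\frac{1+w}w\,\psi_{\mu_p}^{-1}(w)\psi_{\mu_q}^{-1}(w)
 =\frac\omega\beta\cdot\frac\beta z\cdot\frac1\omega=\frac1z.
\]
Thus
$\partial_z\Phi_0(\nu_0)=d(1+w)/z=d\,G_{\lambda_{\rm free}}(z)$.
\end{proof}

Fix $j\le d-2$ and put $b=b_{j+1}$. We first move along the segment
$\rho_r=r\delta_b+(1-r)\delta_{b+t}$, $0\le r\le1$, on which
\begin{equation}\label{eq:two-atoms}
 h_{\rho_r}(b+u)-b=\frac{(1-r)tu}{u-rt}
 =(1-r)t+\frac{r(1-r)t^2}{u-rt}.
\end{equation}
This formula lets us define $\Phi_j(\rho_r)$ with $t$ an
indeterminate. Write the fixed point as $\beta=b+\tau_r$,
$\omega=b+u_r$, and put
\begin{equation}\label{eq:K}
 K_r=-\frac{t^2\,\Omega_j'(b+\tau_r)}{(u_r-rt)^2}\in z^{-2}\cR.
\end{equation}
All coefficients of these series are polynomials in $r$. Derivatives
and integrals in the parameters are taken coefficientwise.

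\begin{lemma}\label{lem:step}
The series $\Delta_j(t)=\Lambda_{j+1}(b+t)-\Phi_j(\rho_{1/n})$
satisfies
\[
 \Delta_j(t)=\int_0^{1/n}\frac{(1-nr)K_r}{1-r(1-r)K_r}\d r.
\]
\end{lemma}

\begin{proof}[\sc Proof.]
Put $\phi(r)=\Phi_j(\rho_r)$. By stationarity,
\[
 \phi'(r)=n\log\frac{u_r}{u_r-t},\qquad
 \phi''(r)=-\frac{nt\,\partial_ru_r}{u_r(u_r-t)}.
\]
Differentiating \eqref{eq:two-atoms} at the fixed point gives
\[
 \partial_r\tau_r
 =-\frac{tu_r(u_r-t)+r(1-r)t^2\,\partial_ru_r}{(u_r-rt)^2}.
\]
We insert this into
$\partial_ru_r=\Omega_j'(b+\tau_r)\,\partial_r\tau_r$ and solve for
$\partial_ru_r$. The result is
\[
 \phi''(r)=-\frac{nK_r}{1-r(1-r)K_r}.
\]
Since $\tau_0=t$, the second identity in \eqref{eq:Lambda} reads
$\Lambda_{j+1}(b+t)=\phi(0)+\phi'(0)/n$. Taylor's formula at $r=0$
completes the proof.
\end{proof}

We next restore the roots $b_{j+2},\ldots,b_d$. For $0\le\theta\le1$,
consider the system
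\begin{equation}\label{eq:system}
\begin{aligned}
 \xi&=\Omega_j(\alpha),&\qquad
 \frac1{\omega-\beta}
 &=\frac{\theta}{\Omega_{j+1}(\beta)-\beta}+\frac{1-\theta}{\xi-\beta},\\
 \beta&=h_{\nu_{j+1}}(\omega),&
 \frac n{\xi-\alpha}&=\frac1{\xi-b}+\frac{n-1}{\xi-\beta}.
\end{aligned}
\end{equation}
Define a map $\mathcal T_\theta$ on pairs $(\alpha,\beta)$ as follows.
Compute $\xi$ and $\omega$ from the first row. Then compute a new
$\beta$ from the second row, and use it in the last equation to
compute a new $\alpha$. The first row sends pairs congruent modulo
$z^{-k}$ to elements of $cz+\cR$ congruent modulo $z^{-k}$. Hence
\eqref{eq:h} and \eqref{eq:two-atoms} show that $\mathcal T_\theta$ is
a contraction. Its fixed point $(\alpha_\theta,\beta_\theta)$ does not
involve $t$, and its coefficients are polynomials in $\theta$.

\begin{proposition}\label{prop:variation}
For $0\le j\le d-2$,
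\[
 \Phi_{j+1}(\nu_{j+1})-\Phi_j(\nu_j)
 =\int_0^1\Delta_j(\beta_\theta-b)\d\theta.
\]
\end{proposition}

\begin{proof}[\sc Proof.]
Put
\begin{align*}
 E&=\Lambda_j(\alpha)+\log\frac{\xi-b}{\xi-\alpha}
 +(n-1)\log\frac{\xi-\beta}{\xi-\alpha},\\
 \Psi_\theta&=\theta\Lambda_{j+1}(\beta)+(1-\theta)E
 +\sum_{i>j+1}\log\frac{\omega-b_i}{\omega-\beta}.
\end{align*}
By \eqref{eq:Lambda}, the partial derivatives of $\Psi_\theta$ in
$\alpha,\beta,\xi,\omega$ vanish at the solution of \eqref{eq:system}.
The first and last equations of that system are the fixed-point
equations for $\Phi_j(\rho_{1/n})$ with $t=\beta-b$. By uniqueness,
$E$ is the value of $\Phi_j(\rho_{1/n})$ at this $t$. Along the
solution we therefore have
\[
 \frac{\mathrm d}{\mathrm d\theta}\Psi_\theta
 =\Lambda_{j+1}(\beta_\theta)-E=\Delta_j(\beta_\theta-b).
\]
At $\theta=1$ we have $\omega=\Omega_{j+1}(\beta)$, so
$\Psi_1=\Phi_{j+1}(\nu_{j+1})$. At $\theta=0$ we have $\omega=\xi$,
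and the second row of \eqref{eq:system} gives
$\alpha=h_{\nu_j}(\omega)$. Hence $\Psi_0=\Phi_j(\nu_j)$.
\end{proof}

\section{Positive finite subordination functions}\label{sec:positive}

Our aim is to show that $\Omega_j(b_{j+1}+t)\in\cL$. The recursion
differentiates $W_j$ and some of its factors, so we work with a class
of polynomials that is closed under these operations.

For $y,y'\in\R[t]$, write $y\preceq y'$ if $y'-y$ has nonnegative
coefficients. Let $M_y$ be multiplication by $x-y$, and let
$\partial=\partial_x$. A \emph{word} is a finite, possibly empty,
product of operators $\partial$ and $M_y$ with $0\preceq y$, such that
$y\preceq y'$ whenever $M_y$ stands to the left of $M_{y'}$. Deleting
a factor or inserting $\partial$ gives another word. A \emph{word
polynomial} is a nonzero polynomial $S1$, where $S$ is a word.

A word annihilates all polynomials of degree below some threshold. On
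the other polynomials, it shifts the degree by a fixed integer and
multiplies the leading coefficient by a positive number. Together with
\eqref{eq:leading}, this justifies the divisions below.

\begin{lemma}\label{lem:words}
Let $\Pi$ be admissible of degree $N$, and put $\ell=\ell_\Pi$.
Suppose that $\ell(xV)/\ell(V)\in\cL$ for every word polynomial $V$ of
degree less than $N$. Then $\ell(D_0V)/\ell(V')\in\cR_+$ for every
word polynomial $V$ with $1\le\deg V\le N+1$.
\end{lemma}

\begin{proof}[\sc Proof.]
For a word $US$ and $V=S1$, put
\[
 \eta_y(U,V)=\frac{\ell(UD_yV)}{\ell(UV')},\qquad
 \omega(U,V)=\frac{\ell(U(xV))}{\ell(UV)}.
\]
We prove the following two assertions, for all such $U$ and $S$, by
induction on $e\ge0$.
\begin{itemize}
\item[$(A_e)$] If $\deg UV'=e\le N$ and $M_b$ is the leftmost
multiplication in $S$, then $\eta_y(U,V)\in\cR_+$ for all
$y\preceq b$.
\item[$(B_e)$] If $\deg UV=e<N$, then $\omega(U,V)\in\cL$.
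\end{itemize}
The lemma is $(A_e)$ with $U$ empty and $y=0$.

We prove $(A_e)$ by induction on the length of $S$. Since
$\eta_y=\eta_b+(b-y)$, we may take $y=b$. If $S=\partial S_1$, the
identity $D_b\partial=\partial D_b$ gives
$\eta_b(U,V)=\eta_b(U\partial,S_11)$, and $S_1$ is shorter than $S$.

Otherwise $S=M_bS_1$. Put $W=S_11$ and $n=\deg W$. If $n=0$, then
$D_bV=0$. If $n\ge1$, then
\[
 D_bV=M_bD_bW,\qquad nV'=(n+1)M_bW'-D_bW.
\]
Consequently,
\[
 \eta_b(U,V)=\frac{n\,\eta_b(UM_b,W)}{n+1-\kappa},\qquad
 \kappa=\frac{\ell(UD_bW)}{\ell(UM_bW')}.
\]
The numerator lies in $\cR_+$, because $S_1$ is shorter than $S$ and
$\deg UM_bW'=e$. If $UW'=0$, then also $UD_bW=0$, and $\kappa=0$.
Otherwise $\deg UW'=e-1$, and $(A_{e-1})$, $(B_{e-1})$ and
\eqref{eq:rule} give
\[
 \kappa=\frac{\eta_b(U,W)}{\omega(U,W')-b}\in z^{-1}\cR_+.
\]
This proves $(A_e)$.

We prove $(B_e)$ by induction on the length of $U$. For empty $U$ it
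is the hypothesis. If $U=U_1M_y$, then
$\omega(U,V)=\omega(U_1,M_yV)$. If $U=U_1\partial$, then
$n=\deg V\ge1$, and the identity $n(xV)'=(n+1)xV'-D_0V$ gives
\[
 n\,\omega(U,V)=(n+1)\,\omega(U_1,V')-\eta_0(U_1,V).
\]
The right-hand side lies in $\cL$ by the induction on $U$ and by
$(A_e)$.
\end{proof}

\begin{proposition}\label{prop:positive}
If $\Pi$ is admissible and $V$ is a word polynomial with
$\deg V<\deg\Pi$, then
\[
 \frac{\ell_\Pi(xV)}{\ell_\Pi(V)}\in\cL.
\]
In particular, $\Omega_j(b_{j+1}+t)\in\cL$ for $0\le j\le d-1$.
\end{proposition}

\begin{proof}[\sc Proof.]
We use induction on $n=\deg V$, for all $\Pi$ at once. After passing
to a monic derivative, we may assume that $\deg\Pi=n+1$. Denote the
quotient by $\omega$. The first identity in \eqref{eq:expand} gives
$\omega=[D_0\Pi,V]_n/[\Pi',V]_n$.

Since $D_0\Pi/\Pi'=x-(n+1)\Pi/\Pi'$, formula \eqref{eq:h} yields an
expansion
\[
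 \frac{D_0\Pi}{\Pi'}=\bar\zeta+\sum_k\frac{v_k}{x-\sigma_k}.
\]
In the additive case, apply \eqref{eq:h} to the empirical measure
$\nu$ of the numbers $a_i$ defining $\Pi$. Then
$\bar\zeta=z-m_1(\nu)$, $\sigma_k=z-s_k$ and $v_k=w_k$. In the
multiplicative case, apply it to the empirical measure $\nu$ of the
numbers $1/a_i$. Then $\bar\zeta=zm_1(\nu)$, $\sigma_k=zs_k$ and
$v_k=z^2w_k$. In both cases $s_k>0$, and the sum is empty if $n=0$.

Write $\Pi'=(n+1)(x-\sigma_k)\Pi_k$, so that $\Pi_k$ is admissible of
degree $n-1$. By the induction hypothesis and Lemma~\ref{lem:words},
\[
 H_k:=\frac{\ell_{\Pi_k}(D_0V)}{\ell_{\Pi_k}(V')}\in\cR_+.
\]
The second identity in \eqref{eq:expand} and its derivative in $\zeta$
give
\[
 \frac{[\Pi_k,V]_n}{[(x-\sigma_k)\Pi_k,V]_n}=-\frac1{\sigma_k-H_k}.
\]
Hence $\omega=\bar\zeta-\sum_kv_k/(\sigma_k-H_k)$. In the additive
case this reads
\begin{equation}\label{eq:additive-omega}
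 \omega=z-m_1(\nu)-\sum_k\frac{w_k}{z-s_k-H_k},
\end{equation}
and in the multiplicative case it reads
\[
 \omega=h_\nu(0)\,z-\sum_k\frac{w_k}{s_k}\,\frac{zH_k}{zs_k-H_k},
 \qquad h_\nu(0)=-\frac1{G_\nu(0)}>0.
\]
Both expressions lie in $\cL$ by \eqref{eq:rule}.

For the last assertion, note that
$W_j=M_{b_1}\cdots M_{b_j}M_\beta^{d-j-1}1$ is a word polynomial when
$\beta=b_{j+1}+t$, because the roots of $q$ are in increasing order.
\end{proof}

It remains to treat the series substituted for $t$ in
Proposition~\ref{prop:variation}. Here the argument is analytic.

\begin{lemma}\label{lem:beta}
For $0\le j\le d-2$ and $0\le\theta\le1$, we have
$\beta_\theta-b_{j+1}\in\cR_+$.
\end{lemma}

\begin{proof}[\sc Proof.]
Put $H_z=\{y:\Im y\le0\}$ for $z\in\Cp$, and $H_z=\{y:\Re y\ge0\}$ for
$z<0$. In both cases, $H_z$ contains every $b_i$ and no root $\zeta_i$
of $\Pi$. Let $\mathcal B$ be the set of real rational functions
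$\beta$ that are bounded at infinity and satisfy $\beta(z)\in H_z$ for
all $z\in\Cp\cup(-\infty,0)$.

We claim that $\mathcal T_\theta$ maps $\mathcal B^2$ into itself. Let
$\alpha,\beta\in\mathcal B$, and fix such a point $z$. With $\alpha$
as the variable in $W_j$, Lemma~\ref{lem:grace} shows that
$\ell(W_j)\ne0$ and $\ell((x-y)W_j)\ne0$ for $y\in H_z$. Thus
$\xi=\Omega_j(\alpha)$ is finite and lies outside $H_z$. The same
holds for $\Omega_{j+1}(\beta)$. Lemma~\ref{lem:mean}, applied to
$\C\setminus H_z$, shows that $\omega$ is finite and lies outside
$H_z$. Two applications of that lemma to $H_z$ then show that the new
values of $\beta$ and $\alpha$ lie in $H_z$. This proves the claim.

Every $\beta\in\mathcal B$ has nonpositive imaginary part on $\Cp$ and
no negative pole. It therefore has the form
\[
 \beta(z)=\beta(\infty)+\sum_l\frac{\kappa_l}{z-x_l},\qquad
 \kappa_l>0,\quad x_l\ge0,
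\]
so $\beta-\beta(\infty)\in\cR_+$. Iterating $\mathcal T_\theta$ from a
pair of positive constants, we find that all nonconstant coefficients
of $\beta_\theta$ are nonnegative. Its constant term is
$m_1(\nu_{j+1})\ge b_{j+1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

All the moments in the theorem are continuous in the roots, so we may
assume that the roots are positive.

\medskip
\noindent\textbf{Claim} $(\star)$.
$\Phi_{j+1}(\nu_{j+1})-\Phi_j(\nu_j)\in\cR_+$ for $0\le j\le d-2$.

\begin{proof}[\sc Proof of Claim~$(\star)$]
Put $b=b_{j+1}$ and fix $r\in[0,1]$. By \eqref{eq:two-atoms}, $\tau_r$
is the fixed point of the contraction
\[
 \tau\longmapsto(1-r)t+\frac{r(1-r)t^2}{\Omega_j(b+\tau)-b-rt}.
\]
This map preserves $\cR_+$ by Proposition~\ref{prop:positive} and
\eqref{eq:rule}. Hence $\tau_r\in\cR_+$. The same proposition now
gives $u_r\in\cL$ and $-\Omega_j'(b+\tau_r)\in\cR_+$, so
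$K_r\in z^{-2}\cR_+$ by \eqref{eq:K}. Lemma~\ref{lem:step} shows that
$\Delta_j\in\cR_+$. By Lemma~\ref{lem:beta}, we also have
$\Delta_j(\beta_\theta-b)\in\cR_+$ for every $\theta\in[0,1]$. The
claim follows from Proposition~\ref{prop:variation}.
\end{proof}

Summing Claim~$(\star)$ over $j$ and applying Lemma~\ref{lem:ends}, we
obtain $m_k(\lambda_{\rm fin})\le m_k(\lambda_{\rm free})$ for all
$k$, in both the additive and the multiplicative case.\qed

\begin{proof}[\sc Proof of Corollary~\ref{cor:main}.]
In the additive case, \eqref{eq:additive-omega} gives
$\Omega_j'=O(z^{-2})$, and hence $K_r=O(z^{-4})$. The moments of order
at most three are therefore equal in Theorem~\ref{thm:main}.

Both convolutions commute with translations and with reflection. We
may thus assume that $f^{(k)}\ge0$ for all $k\ge4$ and that $p$ and
$q$ have smallest root $0$. Both measures are then supported in $I$,
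whose left endpoint is $0$. By Bernstein's theorem on absolutely
monotone functions \cite[Chapter~IV]{Wid41}, $f$ is the sum of its
Taylor series at $0$ throughout $I$. The coefficients of degree at
least four are nonnegative, so we may apply Theorem~\ref{thm:main}
term by term.
\end{proof}

\section{Proof of Theorem~\ref{thm:mixed}}\label{sec:mixed}

We follow the same plan, with cones of higher-order Cauchy transforms
in place of $\cR_+$.

\subsection{Positive kernels}

Let $\cS_k$ be the cone of functions $\int(z-x)^{-k}\d M(x)$, where
$M$ is a finite positive measure on $\R$ with compact support. We use
three standard facts.
\begin{itemize}
\item[(i)] A function that is analytic at infinity, vanishes there and
is real for large real $z$ lies in $\cS_1$ if and only if it extends
analytically to $\Cp$ with nonpositive imaginary part. In particular,
$u/(1-\kappa u)\in\cS_1$ for $u\in\cS_1$ and $\kappa\in\R$.
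\item[(ii)] $\cS_k\cS_l\subset\cS_{k+l}$. This follows from the
Hermite--Genocchi formula, as in \cite[Section~4]{Soo26b}.
\item[(iii)] $\cS_k$ is closed under uniform limits of functions
analytic on a fixed set $\{|z|>R\}$. Indeed, the measures are then
supported in $[-R,R]$, and their moments converge.
\end{itemize}
All families below depend continuously on parameters in a compact set
and are analytic on a common set $\{|z|>R\}$. By (iii), integration in
the parameters preserves each $\cS_k$.

Put $P_0(z,y)=\det(z-A_0-\sum_iy_iA_i)$ and
$P_j=(1+\partial_j)P_{j-1}$, where $\partial_j=\partial_{y_j}$. Each
$P_j$ has total degree $d$, with coefficient $1$ at $z^d$, and
$\chi(z)=P_N(z,0)$. We write $L_j(y)=\log P_j(z,y)$. A \emph{path} is
a function $y(z)$ all of whose coordinates lie in $\R+\cS_1$.

\begin{lemma}\label{lem:kernel}
The polynomial $\chi$ is real-rooted. For all $i,j$ and every path
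$y$,
\[
 -(\partial_iL_j)(y(z))\in\cS_1,\qquad
 -(\partial_i^2L_j)(y(z))\in\cS_2.
\]
\end{lemma}

\begin{proof}[\sc Proof.]
Let $\mathcal D=\{(z,y):\Im z>0,\ \Im y_i\le0\text{ for all }i\}$. The
polynomial $P_0$ has no zero in $\mathcal D$. Suppose that $P_j$ has
none. At a point of $\mathcal D$, its roots $w_l$ in the variable
$y_i$ lie in $\Cp$. Hence $-\partial_iL_j=\sum_l(w_l-y_i)^{-1}$ is
either zero or has negative imaginary part. It follows that
$P_{j+1}=P_j(1+\partial_{j+1}L_j)$ has no zero in $\mathcal D$. By
induction and (i), this proves all assertions but the last.

For the last one, approximation and (iii) allow us to assume that the
coordinates of $y$ are rational, with simple poles among the real
points $x_1,\ldots,x_m$. Let $\mathbf e_i$ be the $i$th unit vector.
The real polynomial
\[
 Q(z,s)=\prod_{l=1}^m(z-x_l)^d\;P_j\bigl(z,y(z)+s\mathbf e_i\bigr)
\]
has total degree $d(m+1)$, has coefficient $1$ at $z^{d(m+1)}$, and is
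real-rooted in $z$ for each real $s$. By the Helton--Vinnikov theorem
\cite{HV07,LPR05}, every such polynomial has the form
$Q(z,s)=\det(z-B-sC)$ with $B$ and $C$ real symmetric. Choose a basis
in which $B$ is diagonal. Then
\[
 -\partial_s^2\log Q(z,0)
 =\sum_{k,l}\frac{C_{kl}^2}{(z-B_{kk})(z-B_{ll})},
\]
which lies in $\cS_2$ by (ii).
\end{proof}

Put $\varphi(s)=s-1-\log s$. Since $\varphi'(s)=1-1/s$, the
stationarity equations below all have the following form.

\begin{lemma}\label{lem:fixed}
Let $u_1(z,s),\ldots,u_n(z,s)$ be analytic near
$(\infty,(1,\ldots,1))$ and vanish at $z=\infty$. Suppose that
$u_i(z,s(z))\in\cS_1$ whenever $s\in(1+\cS_1)^n$. Then the system
\[
 s_i=\frac1{1-u_i(z,s)},\qquad 1\le i\le n,
\]
has a unique solution near infinity with $s(\infty)=(1,\ldots,1)$, and
this solution lies in $(1+\cS_1)^n$.
\end{lemma}

\begin{proof}[\sc Proof.]
For $|z|$ large, the right-hand side is a uniform contraction of a
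small polydisc about $(1,\ldots,1)$. The iterates of the centre lie in
$(1+\cS_1)^n$ by (i), and so does their limit by (iii).
\end{proof}

For a path $y$, let $\widetilde L_j(y)$ be the value of
$L_{j-1}(y+s\mathbf e_j)+\varphi(s)$ at its stationary point $s$. This
point is provided by Lemmas~\ref{lem:kernel} and~\ref{lem:fixed}.

\begin{lemma}\label{lem:mixed-step}
For every path $y$, we have
$L_j(y)-\widetilde L_j(y)\in\cS_2+\cS_3+\cS_4$.
\end{lemma}

\begin{proof}[\sc Proof.]
Write $L(s)=L_{j-1}(y+s\mathbf e_j)$. For $0\le r\le1$, the function
\[
 (1-r)L(s)+r\bigl(L(0)+sL'(0)\bigr)+\varphi(s)
\]
has a stationary point $s_r\in1+\cS_1$, again by
Lemmas~\ref{lem:kernel} and~\ref{lem:fixed}. Its stationary value at
$r=0$ is $\widetilde L_j(y)$. At $r=1$ we have $s_1=1/(1+L'(0))$, and
the value is $L(0)+\log(1+L'(0))=L_j(y)$. The derivative of the
stationary value in $r$ is
\[
 L(0)+s_rL'(0)-L(s_r)=s_r^2v_r,\qquad
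 v_r=-\int_0^1(1-\kappa)L''(\kappa s_r)\d\kappa.
\]
Since $y+\kappa s_r\mathbf e_j$ is a path, $v_r\in\cS_2$ by
Lemma~\ref{lem:kernel}. By (ii), the three terms of
\[
 s_r^2v_r=v_r+2(s_r-1)v_r+(s_r-1)^2v_r
\]
lie in $\cS_2$, $\cS_3$ and $\cS_4$. We integrate over $r$.
\end{proof}

\subsection{Completion of the proof}

For $0\le j\le N$, let $F_j$ be the stationary value of
$L_j(y)+\sum_{i>j}\varphi(s_i)$, where
$y=(0,\ldots,0,s_{j+1},\ldots,s_N)$. Then $F_N=\log\chi$. For $j=0$,
the stationarity equations are equivalent to \eqref{eq:free-model}
with $\mathbf G=(z-A_0-\sum_is_iA_i)^{-1}$. By (i),
$d^{-1}\Tr\mathbf G$ is the Cauchy transform of a compactly supported
probability measure, so $\lambda$ is well defined. Moreover,
$\partial_zF_0=\Tr\mathbf G$ and $F_0=d\log z+O(z^{-1})$. Thus
$F_0=d\int\log(z-x)\d\lambda(x)$.

For $1\le j\le N$ and $0\le\theta\le1$, consider
\[
 \theta L_j(y)
 +(1-\theta)\bigl(L_{j-1}(y+s_j\mathbf e_j)+\varphi(s_j)\bigr)
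 +\sum_{i>j}\varphi(s_i),
\]
with $y$ as above. This function is stationary at the solution of the
system in Lemma~\ref{lem:fixed} with
\begin{align*}
 u_j&=-(\partial_jL_{j-1})(y+s_j\mathbf e_j),\\
 u_i&=-\theta(\partial_iL_j)(y)
 -(1-\theta)(\partial_iL_{j-1})(y+s_j\mathbf e_j),\qquad i>j.
\end{align*}
That lemma applies by Lemma~\ref{lem:kernel}, so the resulting vector
$y=y_\theta$ is a path. The stationary value is $F_{j-1}$ at
$\theta=0$ and $F_j$ at $\theta=1$. Its derivative in $\theta$ is
$L_j(y_\theta)-\widetilde L_j(y_\theta)$. We integrate the
decomposition in Lemma~\ref{lem:mixed-step} over $\theta$ and sum over
$j$. This gives compactly supported positive measures $M_2,M_3,M_4$
with
\[
 F_N-F_0=\sum_{k=2}^4\int_\R\frac{\d M_k(x)}{(z-x)^k}.
\]
Equivalently,
\begin{equation}\label{eq:final}
 d\int_\R f\d(\lambda-\mu_\chi)
 =\sum_{k=2}^4\frac1{(k-1)!}\int_\R f^{(k)}\d M_k
\end{equation}
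for $f(x)=-\log(z-x)$ and large $z$. Comparing coefficients gives
\eqref{eq:final} for polynomials, and approximation extends it to
$f\in C^4(\R)$. The first assertion of Theorem~\ref{thm:mixed}
follows.

For the second assertion, discard the matrices $A_i$ that vanish. Put
$c_i=\Tr A_i/\varepsilon\in(0,1]$ and
$c_i(\theta)=\theta+(1-\theta)c_i$, and consider the stationary value
of
\[
 L_0(s)+\sum_ic_i(\theta)\varphi(s_i).
\]
Here $s_i=1/(1-u_i)$ with $u_i=-\partial_iL_0/c_i(\theta)\in\cS_1$. At
$\theta=1$ the value is $F_0$. At $\theta=0$, since $\sum_iA_i=I$, the
system is solved by $s_i=s$, where
\[
 s=\frac1{1-\varepsilon g},\qquad g=\frac1{z-s}.
\]
Thus $g$ is the Cauchy transform of $\MP_\varepsilon$, and the value
is $d\int\log(z-x)\d\MP_\varepsilon(x)$. The derivative in $\theta$ is
$\sum_i(1-c_i)\varphi(s_i)$, and
\[
 \varphi(s_i)=\int_0^1\Bigl(\frac{u_i}{1-\kappa u_i}\Bigr)^2
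 \kappa\d\kappa\in\cS_2.
\]
As in \eqref{eq:final}, it follows that
$\int f\d\lambda\le\int f\d\MP_\varepsilon$ whenever $f''\ge0$.\qed

\begin{proof}[\sc Proof of Corollary~\ref{cor:KS}.]
Put $E_\pm=(1\pm\sqrt\varepsilon)^2$ and
$T=2\sqrt\varepsilon\,d^{-2/3}$. On $[E_+-T,E_+]$ we have $x\ge1$, so
the density of $\MP_\varepsilon$ satisfies
\[
 \frac{\sqrt{(E_+-x)(x-E_-)}}{2\pi\varepsilon x}
 \le\frac{\sqrt{E_+-x}}{\pi\varepsilon^{3/4}}.
\]
Let $x_{\max}$ be the largest root of $\chi$. Theorem~\ref{thm:mixed},
applied to $f(x)=(x-E_++T)_+^3$, gives
\[
 (x_{\max}-E_++T)_+^3
 \le\frac d{\pi\varepsilon^{3/4}}\int_0^T(T-y)^3\sqrt y\d y
 =\frac{64\sqrt2}{315\pi}\,T^3\le\frac{T^3}8.
\]
Hence $x_{\max}\le E_+-T/2$.
\end{proof}

\end{document}
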